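\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inte}{int}

\title{From Approximate Entanglement Bootstrap to DHR Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

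\begin{document}
\begin{abstract}
Kato and Ogata identified the anyon types and fusion spaces of the entanglement bootstrap with those of Doplicher--Haag--Roberts theory, for states satisfying the axioms A0 and A1 exactly. We prove the correspondence for pure states satisfying a single approximate recovery condition. The condition holds if the violations of A1 are summable over dyadic scales. It is stable within gapped phases and passes to the layers of a stacked system. The approximate information convex set of a large disk with any number of holes then converges to the set of density matrices on the DHR fusion spaces. The identification respects braiding, and the DHR category is unitary modular. Violations of order $(\log L)^{-s}$ at scale $L$ are allowed for every $s>1$, and the correspondence can fail for $s=1$.
\end{abstract}
\maketitle

\section*{Introduction}

The anyons of a two-dimensional topological phase are expected to form a unitary modular tensor category \cite{Kitaev2006}. There are two established ways to extract them from a state of a spin system. The entanglement bootstrap of Shi, Kato, and Kim \cite{SKK} works in finite regions. It assumes two entropy identities, A0 and A1, and studies the information convex set of states that look locally like the reference state. Annuli give the charges, and disks with several holes give the fusion spaces. The Doplicher--Haag--Roberts (DHR) approach \cite{DHR,BF,Naaijkens,Ogata} works in infinite volume. Its charges are representations that can be localized in any cone.

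Kato and Ogata \cite[Theorems~4.1 and~8.3]{KO} proved that the two approaches give the same anyon types and the same fusion spaces for two incoming anyons. They assume A0 and A1 exactly, and their proof uses exact Markov chains and a commuting parent Hamiltonian. The exact axioms describe fixed points. They are not preserved by local circuits, and they are incompatible with a nonzero modular commutator \cite{LLMS}.

Several works relax the axioms. Kim, Kitaev, and Ranard \cite{KKR} replace A1 by a circuit-invariant extendibility condition, from which Kim, Kitaev, Moses, and Ranard \cite{KKMR} extract a modular category in finite volume; see also \cite{Shi}. These papers assume zero error, and \cite{KKR} leaves the approximate case open. Yang, Shi, and Lee \cite[Appendix~C]{YSL} define approximate information convex sets and study their invariance under deformations. Liu and van Luijk \cite{LvL} show that an asymptotic form of A1 is equivalent to Haag duality for cones. This yields a DHR category, but does not compare it with information convex sets.

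In this paper we make that comparison in the presence of errors. Our only hypothesis on the pure reference state is Condition R (Definition~\ref{def:R}), an asymptotic version of the extendibility of \cite{KKR}. We assume no Hamiltonian, no translation invariance, no form of A0, and no uniform bound on the local dimensions. Informally, the results are these.

\begin{ithm}
Suppose that Condition R holds. Then the DHR sectors form a unitary modular tensor category. The approximate information convex set of a large annulus converges to a simplex whose vertices are the irreducible sectors. For a large disk with $k$ holes, it converges to the block-diagonal density matrices on
\[
\bigoplus_{a_1,\dots,a_k,c}\operatorname{Hom}(a_1\otimes\dots\otimes a_k,\,c),
\]
and exchanging two holes acts by the DHR braiding.

Condition R holds if the violations of A1 are summable over dyadic scales, for instance if they are $O((\log L)^{-s})$ at scale $L$ with $s>1$. For $s=1$ the correspondence can fail, already for annuli.
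\end{ithm}

The correspondence is Theorem~\ref{thm:main}, with Proposition~\ref{prop:braid} for the braiding and Theorem~\ref{thm:modular} for modularity. The range of the hypothesis is described by Theorems~\ref{thm:scope} and~\ref{thm:counter}. In particular, Condition R holds in the entire gapped phase of every state treated in \cite{KO}. It also holds for every state that enters such a phase after stacking with a second state. This includes all states that are invertible with respect to such automorphisms. Chiral states are expected to be of this kind as well, but we do not verify this for any particular model.

The main difficulty is that the dimensions of the regions grow much faster than the errors decay. We therefore use no entropies after verifying Condition R. Finiteness comes from transporting almost orthogonal states back to a smaller region and counting them there. Conjugates come from the DHR left inverse, combined with the comparison of factorial and exponential growth due to Etingof and Penneys \cite{EP}. The overall route through charged states, merging, conjugates, and cyclicity is that of \cite{KO}.

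Section~\ref{sec:EB} introduces Condition R and proves deformation invariance. Sections~\ref{sec:haag} and~\ref{sec:DHR} establish Haag duality and set up the DHR category. Section~\ref{sec:sectors} treats annuli. Section~\ref{sec:merging} studies merged states, Section~\ref{sec:conj} constructs conjugates, and Section~\ref{sec:cyc} proves a quantitative cyclicity property. Section~\ref{sec:fusion} proves the main theorem, and Section~\ref{sec:modular} deduces modularity. The appendices verify Condition R and give the counterexample.

\section{Approximate entanglement bootstrap}\label{sec:EB}

\subsection{Setting and notation}

The sites are the centers of the faces of a hexagonal tiling of $\R^2$. We choose coordinates so that no site lies on the ray $[0,\infty)\times\{0\}$. Each site carries a Hilbert space of finite dimension at least two. For $X\subset\R^2$, let $\A_X$ be the quasi-local algebra of the sites in $X$, and put $\A=\A_{\R^2}$. We fix a pure state $\omega$ on $\A$ with GNS triple $(\cH,\pi,\Omega)$. We identify $\A$ with $\pi(\A)$ and put $\M_X=\A_X''$.

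If $X$ or $X^c$ is bounded, then $\M_X$ is a type I factor with commutant $\M_{X^c}$. For such $X$ and bounded $X_0\subset X$, a \emph{channel $\Gamma$ from $X_0$ to $X$} is given by a normal unital completely positive map $\Gamma^*:\M_X\to\A_{X_0}$, tensored with the identity outside $X$. We say that $\Gamma$ is supported in $X$, and write $\Gamma\varphi=\varphi\circ\Gamma^*$.

Let $B(r)$ be the closed ball about the origin and $X^{+\eta}$ the closed Euclidean $\eta$-neighborhood of $X$. An \emph{arc} is a proper closed interval of directions of positive length. For an arc $I$, let $\Lambda_I$ be the closed cone with apex $0$ and directions $I$. The sets $\Lambda_I^r=\{x\in\Lambda_I:|x|\ge r\}$, $r>0$, are called \emph{tails}.

A \emph{surface} is a closed subset of $\R^2$ that is a $2$-manifold bounded by finitely many Jordan curves. A \emph{disk} is a surface with one boundary curve; it may be unbounded. We write $X\prec X'$, and call $X'$ a \emph{thickening} of $X$, if $X'$ is obtained by attaching a closed annulus along every boundary curve of $X$.

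We use two standard facts. The first is Uhlmann's theorem \cite{Uhlmann,Alberti}. If unit vectors $\xi,\xi'$ in two representations of a $C^*$-algebra give states at norm distance $\delta$, then some intertwining contraction $v$ satisfies $\operatorname{Re}\langle\xi',v\xi\rangle\ge1-\delta/2$. After enlarging the second representation, $v$ can be taken isometric. If the representations are equivalent, the Russo--Dye theorem lets us take $v$ unitary, with arbitrarily small loss.

The second is triviality at infinity \cite[Section~2.6]{BR}. If $\varphi$ is a normal functional in a factor representation of $\A_X$ and $\varphi(1)=0$, then
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\bigl\|\varphi|_{\A_{X\setminus B(R)}}\bigr\|=0 .
\end{equation}

\subsection{The recovery condition}

A \emph{frame} is a map $f(x)=\lambda(|x|)x$, where $\lambda:[0,\infty)\to(0,\infty)$ is continuous and nondecreasing. Its \emph{scale} is $\lambda(0)$. Dilations are frames, and a general frame also stretches radially. Frames preserve each $\Lambda_I$. For $|y|\le|x|$ and $0\le s\le1$ we have $|x-y|\le|x-sy|+|x|-s|y|\le2|x-sy|$. Hence
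\begin{equation}\label{eq:expand}
|f(x)-f(y)|\ge\tfrac12\lambda(|x|)\,|x-y|\qquad(|y|\le|x|).
\end{equation}

\begin{defn}[Condition R]\label{def:R}
A \emph{cut disk} is a disk $H$ divided by a crosscut into two disks $C$ and $H'$, with $H'$ bounded. The state $\omega$ satisfies \emph{Condition R} if, for every cut disk and all $\eta,\delta>0$, the following holds for all frames $f$ of sufficiently large scale. There is a channel $\Gamma$ from $f(C^{+\eta}\setminus H)$ to $f(C^{+\eta})$ such that $\Gamma\omega-\omega$ has norm at most $\delta$ on the complement of $f(H'^{+\eta})$.
\end{defn}

Thus a part $C$ of a hole $H$ can be refilled from nearby sites, if we give up a neighborhood of the remaining hole $H'$. No rate of convergence is prescribed.

To compare this with A1, we wrap a honeycomb around the origin. For $N\ge4$, cut each ring $2^{j/N}\le|x|<2^{(j+1)/N}$, $j\in\mathbb Z$, into $N$ equal cells, with consecutive rings offset by half a cell. Every cell has six neighbors. Assign each site to a cell within a bounded distance of it, where the bound may depend on $N$. Let $\Delta_N(j)$ be the maximum of the A1 violation
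\[
S(A|B)_\omega+S(A|D)_\omega .
\]
Here $S(\cdot|\cdot)$ is the conditional entropy, $A$ is either a cell of ring $j$ or the union of all rings below $j$, and $B,D$ partition the cells adjacent to $A$ into two nonempty connected parts. So $\Delta_N(j)$ involves finitely many fixed shapes at the scale $L=2^{j/N}$.

\begin{thm}\label{thm:scope}
\begin{enumerate}[(i)]
\item If $\sum_{j\ge0}\Delta_N(j)<\infty$ for infinitely many $N$, then $\omega$ satisfies Condition R. This applies to every state satisfying the exact axioms of \cite{KO}.
\item Let $\alpha$ be an automorphism of $\A$. Suppose that there are $K<\infty$ and $\nu>4$ such that
\[
\|[\alpha(x),y]\|\le K\|x\|\|y\|\sum_{p\in X,\,q\in Y}|p-q|^{-\nu}
\]
for all disjoint finite sets of sites $X,Y$ and all $x\in\A_X$, $y\in\A_Y$. If $\omega$ satisfies Condition R, so does $\omega\circ\alpha$.
\item If a stack $\omega\otimes\omega'$ of pure states satisfies Condition R, so does $\omega$.
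\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:scope}. The bound in (ii) holds for the spectral flow along a smooth gapped path of finite-range Hamiltonians \cite{NSY}. \emph{From now until the appendices, we assume Condition R.}

\subsection{Information convex sets}

Let $Y$ be a bounded surface. Fix $\eta>0$ such that $Y^{+2\eta}$ lies in a thickening of $Y$. In analogy with \cite{SKK,YSL}, the \emph{information convex set} at scale $L$ and tolerance $\delta$ is
\[
\Sigma_L^\delta(Y)=\bigl\{\varphi|_{\A_{LY}}:\ \varphi\text{ a state on }\A,\
\|(\varphi-\omega)|_{\A_{L\{y\}^{+\eta}}}\|\le\delta\text{ for all }y\in Y\bigr\}.
\]

We study these sets through sequences. Fix frames $f_n$ whose scales tend to infinity. The index $n$ may run through any unbounded set of positive reals, and we usually suppress it. \emph{In statements about sequences, a fixed region $X$ stands for $f_n(X)$.} For sequences of states, we write $\|\varphi-\psi\|_X$ for the norm of $\varphi_n-\psi_n$ on $\A_{f_n(X)}$. If this tends to zero, we write $\varphi\approx\psi$ on $X$. For vectors, $\xi\simeq\xi'$ means $\|\xi_n-\xi_n'\|\to0$. A vector in a specified representation also denotes its state.

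Compactify the plane by a circle of directions, with neighborhoods given by tails, and let $\overline X$ denote the closure of $X$ in this space. A sequence $\varphi$ is \emph{flat} at a point if $\varphi\approx\omega$ on a neighborhood of that point. The set of such points is open. The phrase ``flat outside $X$'' includes the points at infinity.

A \emph{reference system} is a sequence of unital $C^*$-algebras $E$, together with extensions of the states to $\A\otimes E$. Sites that play no other role in a statement may be counted as part of $E$.

Suppose that $\varphi\approx\omega$ on a bounded region $Q$. Uhlmann's theorem gives unital completely positive maps $\Theta:\A_{Q^c}\otimes E\to\M_{Q^c}$ with
\begin{equation}\label{eq:transfer}
\|\varphi-\omega\circ(\id_Q\otimes\Theta)\|\to0 .
\end{equation}
The same holds with any sequence of pure states in place of $\omega$.

\subsection{Deformation invariance}

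The next proposition is an asymptotic form of the isomorphism theorems of \cite{SKK,KKR}. The channels in it depend on the regions and frames, but not on $\varphi$.

\begin{prop}\label{prop:deform}
Let $X\prec X'$, let $W$ be a bounded open neighborhood of $X'\setminus\inte X$, and let $K\subset\inte X'$ be closed. There are a closed set $K_0\subset\inte X$ and channels $\Gamma$, supported in a compact subset of $W$, with the following properties.
\begin{enumerate}[(i)]
\item $\Gamma^*(\A_K)\subset\A_{K_0}$.
\item If $\varphi$ is flat on $W\cap\inte X'$, then $\Gamma\varphi\approx\varphi$ on $K$, jointly with any reference system.
\item If $\varphi$ is flat on $W\cap\inte K_0$, then $\Gamma\varphi$ is flat on $W\cap\inte K$.
\end{enumerate}
Moreover, if $\varphi$ is flat on a bounded disk $D$, then $\varphi\approx\omega$ on $D$.
\end{prop}

\begin{proof}
Cut the attached annuli into rings of small squares. Then $X'$ is obtained from $X$ by attaching small disks one at a time, each along one boundary interval. Properties (i)--(iii) are preserved under composition, if we choose the sets $K$ starting from the last step. It therefore suffices to treat one attachment.

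Choose a chart $[-3,3]^2$ inside $W$ in which $X=\{y\le0\}$ and the new disk is $[-1,1]\times[0,1]$. For some $0<s<1/10$, the part of $K$ in the chart lies in
\[
\{y\le-4s\}\cup\{|x|\le1-4s,\ y\le1-4s\}.
\]
Consider the cut disk with
\[
H=[-1+s,1-s]\times[-s,1-s],\qquad C=[-1+2s,1-2s]\times[-s,1-2s].
\]
Put $Z=[-2,2]\times[-2,-s]$. For small $\eta$, the set $H'^{+\eta}$ misses $K$, the set $C^{+\eta}\setminus H$ lies in $Z$, and $H^{+\eta}$ lies in a closed rectangle $Q\subset(-2,2)^2\cap\inte X'$. Take channels $\Gamma$ from Condition R, with errors tending to zero. Let $K_0\subset\inte X$ be a closed neighborhood of the closure of $(K\setminus C)\cup Z$. Then (i) holds.

If $\varphi\approx\omega$ on $Q$, the conclusion of (ii) follows from \eqref{eq:transfer}, because $\Gamma^*$ commutes with $\id_Q\otimes\Theta$.

We can now prove the last assertion. Choose $X'\succ D$ on which $\varphi$ is flat, and a small disk $X\prec X'$ on which $\varphi\approx\omega$. By compactness, the squares and charts can be chosen so small that $\varphi\approx\omega$ on every $Q$ that occurs. The composed channel then gives $\varphi\approx\Gamma\varphi\approx\Gamma\omega\approx\omega$ on $D$.

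Applying the last assertion to $Q$ proves (ii). In the situation of (iii), it gives $\varphi\approx\omega$ on $Z$. The map $\Gamma^*$ sends the algebra of $K\cap[-2,2]^2$ into $\A_Z$, so $\Gamma\varphi\approx\Gamma\omega\approx\omega$ there. Points of $W\cap\inte K$ outside $(-2,2)^2$ lie in $\inte K_0$ and outside the support of $\Gamma$. This proves (iii).
\end{proof}

\begin{cor}\label{cor:iso}
Let $X\prec X'$. If $\varphi,\psi$ are flat on $X'$, then $\|\varphi-\psi\|_{X'}-\|\varphi-\psi\|_X\to0$. There are boundedly supported channels with $\Gamma^*(\A_{X'})\subset\A_X$ such that, whenever $\varphi$ is flat on $X$, the sequence $\Gamma\varphi$ is flat on $X'$ and $\Gamma\varphi\approx\varphi$ on $X$.
\end{cor}

\begin{proof}
The first assertion follows from (i) and (ii), applied with $K=X'$ and a slight thickening of $X'$. For the second, choose $X_0\prec X\prec X'\prec K\prec X''$. Apply the proposition to $X\prec X''$, with $W$ disjoint from $X_0$. Then $\Gamma\varphi$ is flat on $X'$ and equals $\varphi$ on $X_0$. The first assertion extends this agreement to $X$.
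\end{proof}

Two bounded connected surfaces with the same number of holes are isotopic, so they are joined by a finite chain of relations $\prec$ and $\succ$. Along such a chain, Corollary~\ref{cor:iso} gives channels in both directions. They preserve flatness and are mutually inverse, up to $\approx$, on flat sequences. We call this \emph{transport}.

\subsection{Behavior at infinity}

Given $r$ and arbitrary radii $R_n$, we can increase the functions $\lambda_n$ on $(r,\infty)$ so that the new frames map $B(r+1)$ onto a ball of radius at least $R_n$. We call this \emph{stretching}. It does not change the images of subsets of $B(r)$, or of tails $\Lambda_I^{r'}$ with $r'\le r$.

Call a closed set $Z$ \emph{conical} if it agrees with a finite union of tails outside some ball. Suppose that $\varphi$ is flat on $\overline Z$. Finitely many tails on which $\varphi\approx\omega$ cover a neighborhood of the points at infinity of $\overline Z$. Hence, for large $r$ and all $R_n$, stretching preserves both the image of $Z$ and flatness on $\overline Z$.

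\begin{lem}\label{lem:out}
Let $X$ be a bounded surface and $Z$ a conical set with $X\prec Z\cap B(r)$ for all large $r$. If $\varphi,\psi$ are flat on $\overline Z\setminus\inte X$, then $\|\varphi-\psi\|_Z-\|\varphi-\psi\|_X\to0$.
\end{lem}

\begin{proof}
Choose $R_n$ so that the norm on $f_n(Z)$ is attained, up to $1/n$, within radius $R_n$. Stretch, and apply Proposition~\ref{prop:deform}(i),(ii) with $K=Z\cap B(r+1)$ and $X'$ a slight thickening of $K$.
\end{proof}

\begin{lem}\label{lem:in}
Let $Z$ be an unbounded disk, and let $\varphi,\psi$ be flat on $\overline Z$.
\begin{enumerate}[(i)]
\item Suppose that, for each $n$, the norm of $\varphi_n-\psi_n$ outside radius $R$ tends to zero as $R\to\infty$. Then $\varphi\approx\psi$ on $Z$.
\item If $\varphi,\psi$ are given by unit vectors $\xi,\xi'$ in the same irreducible representation $\rho$, then $\xi'\simeq\rho(z)\xi$ for unitaries $z\in\A_{Z^c}$.
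\item If each $\varphi_n$ is a factor state on $\A$, then $\varphi$ is asymptotically a product state on $\A_Z\otimes E$, for every reference system $E$. The reference system may include the sites outside $Z^{+\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $R_n$, stretch and apply Proposition~\ref{prop:deform} with $X=\{|x|\ge r+1\}$, $K=Z$, and $X'$ a slight thickening of $Z$. Then $\Gamma^*$ maps $\A_Z$ to observables outside radius $R_n$. Moreover $\Gamma\varphi\approx\varphi$ and $\Gamma\psi\approx\psi$ on $Z$, jointly with $E$. Taking $R_n$ large proves (i). Part (ii) follows from (i), \eqref{eq:tail}, and Uhlmann's theorem.

For (iii), let $\chi$ be the product of the marginals of $\varphi$ on $\A_{Z^{+\eta}}$ and $E$. For each $n$, choose a finite sum $y=\sum_jx_j\otimes e_j\in\A_Z\otimes E$ of norm one on which $\varphi-\chi$ attains its norm up to $1/n$. We have $\|\Gamma^*(x_j)\|\le\|x_j\|$, whatever $R_n$ is. Apply \eqref{eq:tail} to the functionals $(\varphi-\chi)(\,\cdot\otimes e_j)$. For large $R_n$ this gives $|(\varphi-\chi)(\Gamma^*y)|\le1/n$. Since $\Gamma\varphi\approx\varphi$ and $\Gamma\chi\approx\chi$ on $\A_Z\otimes E$, we obtain $(\varphi-\chi)(y)\to0$.
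\end{proof}

\begin{lem}[Conditioning]\label{lem:cond}
Let $V$ be a bounded disk or a tail, and let $\varphi$ be flat on $\overline V$. Then $\varphi\approx\omega\otimes\varphi|_E$ on $\A_V\otimes E$ for every reference system $E$. In particular, for any decompositions $\varphi=\sum_jt_j\varphi^j$ into states, $\sum_jt_j\|\varphi^j-\omega\|_V\to0$. States dominated by a fixed multiple of $\varphi$ are flat wherever $\varphi$ is.
\end{lem}

\begin{proof}
Stretching reduces the case of a tail to that of a bounded disk. Choose $Q\succ V$ with $\varphi\approx\omega$ on $Q$. By Lemma~\ref{lem:in}(iii), $\omega$ is asymptotically a product state on $\A_V\otimes\M_{Q^c}$. Now use \eqref{eq:transfer}. For the remaining assertions, let $E$ be a classical register recording $j$.
\end{proof}

\subsection{A finiteness principle}

\begin{lem}\label{lem:finite}
Let $f_n(x)=nx$, and let $Y$ be a bounded connected surface. There is no infinite family $\varphi^1,\varphi^2,\dots$ of sequences, flat on a common neighborhood of $Y$, such that $\|\varphi^i-\varphi^j\|_Y\to2$ for all $i\ne j$.
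\end{lem}

\begin{proof}
Suppose that there is one. By transport we may assume that $Y\subset\{|x|>2\}$. Cover $Y$ by the interiors of finitely many disks in $\{|x|>2\}$ on which all $\varphi^i$ are flat. Let $Y_0\subset B(1)$ be isotopic to $Y$. Since $\A_{nY_0}$ is finite-dimensional, there is $N_n$ such that any $N_n$ states on it include two at distance at most $1$.

Choose $m_n\ge n$ so large that the states $\varphi^i_{m_n}$, $i\le N_n$, are within $1/n$ of $\omega$ on the $m_n$-dilates of the covering disks, and have mutual distances at least $3/2$ on $m_nY$. Let $g_n$ be a frame with $\lambda=n$ on $[0,1]$ and $\lambda=m_n$ on $[2,\infty)$. In these frames, every selection $(\varphi^{i_n}_{m_n})_n$ with $i_n\le N_n$ is flat on $Y$.

Apply the transport channels from $Y$ to $Y_0$ for the frames $g_n$. For each $n$, two of the $N_n$ images are at distance at most $1$. Selecting these two contradicts the asymptotic preservation of distances.
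\end{proof}

\section{Haag duality}\label{sec:haag}

We need Haag duality with an angular margin; see \cite{LvL} for an entropic criterion and \cite{AHD} for the relation to approximate Haag duality. Under Condition R the proof is short.

\begin{prop}\label{prop:haag}
If $I\subset\inte J$, then $\M_{\Lambda_I^c}'\subset\M_{\Lambda_J}$.
\end{prop}

\begin{proof}
Use dilations and the cut disk with
\[
C=\{|x|\ge2\},\qquad H'=\{1\le|x|\le2\}\setminus\inte\Lambda_J .
\]
Take $\eta<1/2$ so small that $H'^{+\eta}$ misses $\Lambda_I$, and let $\Gamma$ be the channels of Condition R. Their input region $C^{+\eta}\setminus H$ lies in $\Lambda_J$.

Let $T\in\M_{\Lambda_I^c}'$. Then $T\in\A_{\Lambda_I\setminus C^{+\eta}}\otimes\M_{C^{+\eta}}$, so $\Gamma^*(T)\in\A_{\Lambda_J}$. Fix local observables $x,y$. For large $n$ their supports miss $C^{+\eta}$ and $H'^{+\eta}$. In particular $x^*Ty\in\M_{(H'^{+\eta})^c}$. The estimate in Condition R extends to this algebra by normality. Hence
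\[
\langle x\Omega,\Gamma^*(T)y\Omega\rangle=\Gamma\omega(x^*Ty)\longrightarrow\langle x\Omega,Ty\Omega\rangle .
\]
Thus $T$ is a weak limit of elements of $\A_{\Lambda_J}$.
\end{proof}

\section{The DHR category}\label{sec:DHR}

A representation of $\A$ satisfies the \emph{superselection criterion} if it is unitarily equivalent to $\pi$ on the complement of every planar cone. Call a representation on a separable space \emph{admissible} if its restriction to each $\A_{\Lambda_I}$ is $\pi$-normal. Call a state admissible if its GNS representation is.

For a state $\varphi$ and an arc $I$, let $z_I$ be the projection onto the largest subspace of the GNS space on which $\A_{\Lambda_I}$ acts $\pi$-normally. It is central in $\pi_\varphi(\A_{\Lambda_I})''$, hence in $\pi_\varphi(\A)''$. It does not change if finitely many sites are removed from $\Lambda_I$. Therefore
\begin{equation}\label{eq:normal}
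1-\varphi(z_I)\le\bigl\|(\varphi-\omega)|_{\A_{\Lambda_I^R}}\bigr\|\qquad(R>0).
\end{equation}
If $z_I=1$, the right side tends to zero as $R\to\infty$, by \eqref{eq:tail}.

\begin{lem}\label{lem:adm}
\begin{enumerate}[(i)]
\item Suppose that $\varphi$ is $\pi$-normal on $\A_{\Lambda_I}$ for a family of arcs whose interiors cover the circle. Then the constant sequence $\varphi$ is flat outside the origin, and $\varphi$ is admissible.
\item Admissible representations are exactly those satisfying the superselection criterion.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Flatness follows from \eqref{eq:tail}. For any arc $J$, apply Lemma~\ref{lem:out} with $Z=\Lambda_J^1$ and $X$ a small disk. It gives $\varphi\approx\omega$ on $\Lambda_J^1$, so $z_J=1$ by \eqref{eq:normal}.

(ii) Each $\M_X$ is a factor, since $\omega$ is pure. Suppose that $\M_{\Lambda_I}$ is finite. By \eqref{eq:tail}, the tracial state is then flat on a disk $V\subset\inte\Lambda_I$. In a purification of the tracial state, $V$ is maximally entangled with the reference system. This contradicts Lemma~\ref{lem:cond}. So all cone algebras are infinite.

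Up to finitely many sites, every planar cone contains some $\Lambda_I$, and its complement lies in some $\Lambda_J$. On that complement, $\pi$ and an admissible representation are thus quasi-equivalent factor representations with infinite commutants. They are therefore unitarily equivalent. The converse is clear.
\end{proof}

With Proposition~\ref{prop:haag} and Lemma~\ref{lem:adm}, the usual construction of a braided $C^*$-tensor category applies \cite{DHR,BF,Ogata}; see \cite[Remark~2.7]{AHD} for this form of duality. We recall what we need.

Call an arc \emph{allowed} if it lies in $(0,2\pi)$. Let $\cB\supset\A$ be the $C^*$-algebra generated by the $\M_{\Lambda_I}$ with $I$ allowed. A representation on $\cH$ is \emph{localized} in $X$ if it equals $\pi$ on $\A_{X^c}$. An \emph{object} is an admissible representation localized in some $\Lambda_I$ with $I$ allowed. Every admissible representation is equivalent to an object localized in any prescribed allowed tail.

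Each object extends to an endomorphism of $\cB$ that is normal on every allowed $\M_{\Lambda_I}$. Write $(\rho,\sigma)$ for the space of intertwiners from $\rho$ to $\sigma$, and $\End(\rho)=(\rho,\rho)$. The tensor product is $\rho\otimes\sigma=\rho\sigma$, with $S\otimes T=S\rho(T)$ for $S\in(\rho,\rho')$. The following rules will be used without comment.
\begin{itemize}
\item If $\rho,\sigma$ are localized in an allowed cone or tail $X$, then $\M_{X^c}'$ contains $(\rho,\sigma)$ and is mapped into itself by $\rho$.
\item An object localized in $\Lambda_I$ fixes $\M_{\Lambda_J}$ pointwise if $J$ is allowed and disjoint from $I$. Objects with disjoint arcs commute.
\item The braiding $\eps(\rho,\sigma)\in(\rho\sigma,\sigma\rho)$ is unitary and natural. It equals $1$ if the arc of $\rho$ precedes that of $\sigma$.
\end{itemize}

\section{Annuli and superselection sectors}\label{sec:sectors}

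This section establishes the correspondence of anyon types.

\begin{thm}\label{thm:sectors}
\begin{enumerate}[(i)]
\item There are finitely many inequivalent irreducible objects $\rho_a$, $a\in\Irr$, and every admissible representation is a direct sum of copies of them.
\item For every bounded disk $h$ and every $a$, there is a sequence of vector states of $\rho_a$ that is flat outside $\inte h$.
\item Let $h\prec D$ and $Y=D\setminus\inte h$. For each $a$, let $\xi_a$ be a sequence of $\rho_a$-normal states, flat outside $\inte h$. Then $\|\xi_a-\xi_b\|_Y\to2$ for $a\ne b$. Every sequence $\varphi$ that is flat on $Y$ satisfies $\varphi\approx\sum_ap_a\xi_a$ on $Y$, with probability vectors $p$ depending on $n$.
\end{enumerate}
\end{thm}

We take $\rho_1=\pi$. The step from finite to infinite volume is the following lemma. It turns approximate local agreement into the exact superselection criterion.

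\begin{lem}\label{lem:push}
Let $D$ be a bounded disk and let $\varphi$ be flat on $\partial D$. There is a sequence $\psi$ of admissible states, flat outside $\inte D$, with $\psi\approx\varphi$ on $D$.
\end{lem}

\begin{proof}
Choose $X\succ D$ such that $\varphi$ is flat on $X\setminus\inte D$, and choose $r$ with $X\subset B(r-2)$. Take arcs $I_1,I_2,I_3$ whose interiors cover the circle. Cover $B(r-1)\setminus\inte D$ by the interiors of finitely many disks in $B(r)$ that meet $D$ only where $\varphi$ is flat. These disks and the three tails $\Lambda_{I_j}^{r-1}$ are our test regions.

Consider the states that equal $\varphi_n$ on $f_n(D)$. Let $\delta_n(R)$ be the infimum, over these states, of the largest distance from $\omega$ on the $f_n$-image of a test region truncated at radius $R$. For any $R_n$, stretch and apply Proposition~\ref{prop:deform}(iii) with $X'=B(r+3)$, $K=B(r+2)$, and $W$ disjoint from $D$. The truncated test regions lie in bounded disks on which the resulting sequence is flat. Hence $\delta_n(R_n)\to0$. Since $R_n$ was arbitrary, $\delta_n:=\sup_R\delta_n(R)\to0$.

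By weak-$*$ compactness, there is a state equal to $\varphi_n$ on $f_n(D)$ and within $\delta_n$ of $\omega$ on every untruncated test region. By \eqref{eq:normal}, the central projection $z_{I_1}z_{I_2}z_{I_3}$ has weight at least $1-3\delta_n$ in this state. Cut down by this projection and normalize. This changes the state by $o(1)$ in norm, and the result is admissible by Lemma~\ref{lem:adm}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}]
(i) Use dilations. Disjoint admissible states have distance $2$ outside every bounded set. By Lemma~\ref{lem:out}, their distance on the annulus $1\le|x|\le2$ tends to $2$. Lemma~\ref{lem:finite} thus excludes an infinite family of pairwise disjoint admissible states. It follows that every admissible representation has finite-dimensional center, and that there are finitely many quasi-equivalence classes of admissible factor representations.

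It remains to show that an admissible factor state $\varphi$ is of type I. Apply Lemma~\ref{lem:in}(iii) with $E=\pi_\varphi(\A)'$. We obtain a set $Z$ with bounded complement such that the GNS vector state on $\A_Z\otimes E$ is at distance less than $2$ from the product of its marginals. The first of these states is a factor state of type I, since $\pi_\varphi(\A_Z)$ and $E$ generate the commutant of the matrix algebra $\pi_\varphi(\A_{Z^c})$. The second is a factor state generating $\pi_\varphi(\A_Z)''\mathbin{\overline\otimes}E$. They are not disjoint, so they are quasi-equivalent. Hence $E$ is of type I.

(ii) A fixed vector state of $\rho_a$ is flat outside the origin. Apply Corollary~\ref{cor:iso} to $\{|x|\ge r\}\prec\R^2\setminus\inte h$, with $r$ large. This gives $\rho_a$-normal states that are flat outside $\inte h$. Decompose them into vector states. Cover the compactified complement of $\inte h$ by finitely many disks and tails as in Lemma~\ref{lem:cond}. For each $n$, select a component whose total error on these regions is at most the average.

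(iii) The first assertion follows from disjointness and Lemma~\ref{lem:out}. For the second, take $\psi$ from Lemma~\ref{lem:push}. Use a slight thickening of $D$ there, so that $\psi$ is flat outside $\inte h$. Let $p_a$ be the weight of the sector $a$ in $\psi$. By \eqref{eq:tail}, Lemma~\ref{lem:in}(i) applies to $\psi$ and $\sum_ap_a\xi_a$.
\end{proof}

\section{Merged states}\label{sec:merging}

We merge charged states by means of the DHR tensor product; the exact version of this relation is in \cite[Section~5]{KO}. We first show that merging distant charges induces a definite state on the intertwiner algebra. We then show that the fusion channel can be read off outside the holes.

\subsection{The state on the intertwiner algebra}

For a tail $S=\Lambda_I^r$, let $S^+$ denote a slightly larger tail containing $S$ in its interior, with a slightly larger arc. The next lemma replaces the approximation lemma of \cite[Section~4.3]{KO}.

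\begin{lem}\label{lem:move}
Let $\xi,\xi'$ be unit vectors in irreducible objects $\rho$, all depending on $n$. If $\xi\approx\omega\approx\xi'$ on $S^c$, then $\xi'\simeq\rho(z)\xi$ for unitaries $z\in\A_{S^+}$.
\end{lem}

\begin{proof}
Choose $R_n$ so that both states are within $1/n$ of $\omega$ on the part of $f_n(S^+)$ beyond radius $R_n$. Stretch at a large $r$. In the new frames, both states are flat outside $S\cap B(r+1)$. Apply Lemma~\ref{lem:in}(ii) to the exterior of the disk $S^+\cap B(r+2)$.
\end{proof}

Let $\rho$ be an irreducible object. Choose unitaries $v_m\in(\rho^{(m)},\rho)$, with $\rho^{(m)}$ localized in $\Lambda^m_{[1/(2m),1/m]}$. Following \cite{DHR}, define a left inverse by
\[
\Phi_\rho(x)=\lim_m v_m^*xv_m\qquad(x\in\cB),
\]
where the limit is taken weakly along a free ultrafilter. This map is unital and completely positive. Since $\rho^{(m)}(x)\to x$ in norm,
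\begin{equation}\label{eq:left}
\Phi_\rho(\rho(x)y\rho(x'))=x\Phi_\rho(y)x'\qquad(x,x',y\in\cB).
\end{equation}
Together with Proposition~\ref{prop:haag}, this shows that $\Phi_\rho$ maps $\cB$ into $\cB$, and $(\rho\sigma,\rho\sigma')$ into $(\sigma,\sigma')$. For irreducible objects $\sigma_1,\dots,\sigma_k$ we obtain a state
\[
\tau=\Phi_{\sigma_k}\circ\dots\circ\Phi_{\sigma_1}\quad\text{on }\End(\sigma_1\cdots\sigma_k).
\]

\begin{prop}\label{prop:tau}
Let $I_1,\dots,I_k\subset[0,2\pi)$ be disjoint arcs, in any order. Let $u_i\in(\sigma_i',\sigma_i)$ be unitaries, where the objects $\sigma_i'$ are localized in $\Lambda_{I_i}^R$. As $R\to\infty$, the state of the vector $(u_1\otimes\dots\otimes u_k)\Omega$ on $\End(\sigma_1\cdots\sigma_k)$ converges to $\tau$ in norm, uniformly in the choices. In particular, $\tau$ is normal.
\end{prop}

\begin{proof}
{\it 1.} The limit exists. Put $U=u_1\otimes\dots\otimes u_k$. Changing one $u_i$ to $u_iw$ changes $U$ to $Uw$, since the other $\sigma_j'$ fix $w$. In the representation $\sigma_i'$, both $\Omega$ and $w\Omega$ give $\omega$ outside $\Lambda_{I_i}^R$. Along any sequence of choices with $R\to\infty$, Lemma~\ref{lem:move} gives
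\[
w\Omega\simeq\sigma_i'(z)\Omega=\sigma_1'\cdots\sigma_k'(z)\Omega,\qquad\text{so}\qquad Uw\Omega\simeq\sigma_1\cdots\sigma_k(z)U\Omega .
\]
The unitary $\sigma_1\cdots\sigma_k(z)$ commutes with $\End(\sigma_1\cdots\sigma_k)$. Changing the $u_i$ one at a time proves the uniform Cauchy property. We may therefore compute the limit by sending the charges to infinity in any order.

{\it 2.} The limit does not depend on $I_1$. Fix $u_1$ and $\tilde u_1$, belonging to two choices of $I_1$. By irreducibility, there is a local unitary $z$ with $\sigma_1(z)u_1\Omega$ arbitrarily close to $\tilde u_1\Omega$. Let $U'=u_2\otimes\dots\otimes u_k$, with these charges localized beyond the support of $z$. Then
\[
\sigma_1\cdots\sigma_k(z)(u_1\otimes U')\Omega=\sigma_1(U')\sigma_1(z)u_1\Omega ,
\]
and this is arbitrarily close to $\sigma_1(U')\tilde u_1\Omega=(\tilde u_1\otimes U')\Omega$.

{\it 3.} We identify the limit. Shrinking the arcs does not change it, so we may assume that $I_2,\dots,I_k$ are allowed. By step 2, we may take $I_1=[0,\theta]$ with $\theta$ small, and $u_1=v_m$. For large $m$ we have $v_m\otimes U'=v_mU'$. The expectation of $T$ thus tends to $\langle U'\Omega,\Phi_{\sigma_1}(T)U'\Omega\rangle$ along the ultrafilter. Induction on $k$ completes the proof.
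\end{proof}

\subsection{Disks with several holes}

\begin{setting}\label{set:holes}
Let $I_1<\dots<I_k$ be disjoint allowed arcs, and let $S_i=\Lambda_{I_i}^{r_0}$. Choose bounded disks $h_i\prec D_i\subset\inte S_i$. For a large $r$, put
\[
Z=\R^2\setminus\bigcup_i\inte D_i,\qquad Y=Z\cap B(r).
\]
Let $\xi_{a,i}$ be unit vectors in $\rho_a$ that are flat outside $\inte h_i$. By Lemma~\ref{lem:out}, $\xi_{a,i}\approx\omega$ on $S_i^c$. By Uhlmann's theorem we may assume that $\xi_{a,i}=u_{a,i}\Omega$, where $u_{a,i}\in(\rho_{a,i},\rho_a)$ is unitary and $\rho_{a,i}$ is localized in $S_i$. For $\ba=(a_1,\dots,a_k)$ and $c\in\Irr$, put
\[
\rho_\ba=\rho_{a_1}\cdots\rho_{a_k},\qquad V_\ba^c=(\rho_\ba,\rho_c),\qquad
\Xi_\ba=(u_{a_1,1}\otimes\dots\otimes u_{a_k,k})\Omega .
\]
\end{setting}

The \emph{merged state} is the state of $\Xi_\ba$ in $\rho_\ba$. It equals $\xi_{a_i,i}$ outside $\bigcup_{j\ne i}S_j$, so it is flat outside $\bigcup_i\inte h_i$. For $T,T'\in V_\ba^c$, Proposition~\ref{prop:tau} gives $\langle T\Xi_\ba,T'\Xi_\ba\rangle\to\tau(T^*T')$.

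Let $V\subset V_\ba^c$ be a finite-dimensional subspace on which $\tau(T^*T')$ is an inner product. Define a completely positive map $\iota$ from $B(V)$ to functionals on $\A$ by
\begin{equation}\label{eq:iota}
\iota(|T\rangle\langle T'|)(x)=\langle T'\Xi_\ba,\rho_c(x)T\Xi_\ba\rangle .
\end{equation}
For large $n$, we make $\iota$ exactly trace preserving by replacing the map $T\mapsto T\Xi_\ba$ with the isometry in its polar decomposition. This changes $\iota$ by $o(1)$.

\begin{lem}\label{lem:code}
Let $\mu,\mu'$ be density matrices on $V$, possibly depending on $n$. Then $\iota(\mu)$ is flat outside $\bigcup_i\inte h_i$, and $\iota(\mu)\approx\xi_{a_i,i}$ on a thickening of $D_i$. Moreover,
\[
\|\iota(\mu)-\iota(\mu')\|_Y-\|\mu-\mu'\|_1\to0 .
\]
\end{lem}

\begin{proof}
The state $\iota(\mu)$ is dominated by a fixed multiple of the merged state. Flatness follows from Lemma~\ref{lem:cond}.

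Choose $D_i\prec D_i'\prec Q_i\subset\inte S_i$. By Lemma~\ref{lem:in}(iii), the pure state $\xi_{a_i,i}$ is asymptotically a product between $D_i'$ and $Q_i^c$. The merged state equals it on $Q_i$. By \eqref{eq:transfer}, $D_i'$ therefore decouples in $\Xi_\ba$ from the other $D_j'$ jointly with $\End(\rho_\ba)$. Consequently,
\[
\langle T'\Xi_\ba,\rho_c(\cdot)T\Xi_\ba\rangle\approx\tau(T'^*T)\bigotimes_i\xi_{a_i,i}\quad\text{on }D':=\bigcup_iD_i' .
\]
This proves the second assertion.

Let $\chi\in\cH_{D'}\otimes\mathcal K$ purify the product state on the right, where $\cH_{D'}$ is the Hilbert space of the sites in $D'$. Let $(T_j)$ be an orthonormal basis of $V$. Apply Uhlmann's theorem to $\sum_jT_j\Xi_\ba\otimes e_j$ and $\sum_j\chi\otimes T_j\otimes e_j$, with $(e_j)$ orthonormal in an auxiliary space. We obtain isometries $w$ from $\mathcal K\otimes V$ into the tensor factor complementary to $\cH_{D'}$, with $T\Xi_\ba\simeq(1\otimes w)(\chi\otimes T)$. Outside $D'$, the density matrix of $\iota(\mu)$ is thus asymptotically $w(\chi_{\mathcal K}\otimes\mu)w^*$. Hence $\iota$ asymptotically preserves distances on $Z$. Lemma~\ref{lem:out} replaces $Z$ by $Y$.
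\end{proof}

By Theorem~\ref{thm:sectors}(i), each $\End(\sigma)$ is a finite direct sum of type I factors. Its pure normal states have the form $T\mapsto s^*Ts$, where $s\in(\rho_c,\sigma)$ is an isometry. We do not yet know that these factors are finite-dimensional.

\begin{cor}\label{cor:rank}
The state $\tau$ on $\End(\rho_a\rho_b)$ is a finite convex combination of pure normal states.
\end{cor}

\begin{proof}
Otherwise its density matrix has infinite rank in some summand $c$. The adjoints of its eigenvectors, suitably scaled, give $T_1,T_2,\ldots\in V_{ab}^c$ with $\tau(T_i^*T_j)=\delta_{ij}$. By Lemma~\ref{lem:code}, the normalized states of the vectors $T_j\Xi_{ab}$ contradict Lemma~\ref{lem:finite}.
\end{proof}

\section{Construction of conjugates}\label{sec:conj}

\begin{prop}\label{prop:conj}
For every irreducible object $\rho$ there are an irreducible object $\bar\rho$, isometries $R\in(\pi,\bar\rho\rho)$ and $\bar R\in(\pi,\rho\bar\rho)$, and a number $1\le d_\rho<\infty$ such that
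\begin{equation}\label{eq:conj}
\bar R^*\rho(R)=R^*\bar\rho(\bar R)=d_\rho^{-1}.
\end{equation}
The map $\Phi_\rho$ is faithful.
\end{prop}

In \cite{KO}, the corresponding scalar is shown to be nonzero by an entropy calculation with three holes. Here we show that the statistics parameter is nonzero by the counting idea of \cite{EP}. We count in the support of $\tau$, so neither a weak dual nor finite multiplicities are needed in advance. Step 2 is the familiar inequality for left inverses \cite{DHR,FRS}.

\begin{proof}
Write $\Phi=\Phi_\rho$ and $\eps=\eps(\rho,\rho)$. The element $\kappa=\Phi(\eps)\in\End(\rho)$ is a scalar.

{\it 1.} We show that $\kappa\ne0$. Let $\tau_k=\Phi^k$ on $\End(\rho^k)$. By Corollary~\ref{cor:rank}, there is $m$ such that, for every $b\in\Irr$, the state $\Phi$ on $\End(\rho\rho_b)$ is a combination of at most $m$ pure normal states. If $\tau_{k-1}=\sum_jt_js_j^*(\cdot)s_j$, then \eqref{eq:left} gives
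\[
\tau_k(T)=\sum_jt_j\,\Phi\bigl(\rho(s_j)^*T\rho(s_j)\bigr).
\]
By induction, $\tau_k$ is a combination of at most $m^k$ pure normal states. Its support $p_k$ therefore satisfies $\dim p_k\End(\rho^k)p_k\le m^{2k}$.

The braid generators $\eps_i=\rho^{i-1}(\eps)$ commute with $p_k$. Indeed, if $I_1<I_2$ in Proposition~\ref{prop:tau}, then naturality gives $\eps(u_1\otimes u_2)=u_2\otimes u_1$. That proposition applies to both orders, so $\tau_k(\eps^*T\eps)=\tau_k(T)$. Invariance under $\eps_i$ follows from $\Phi^{i-1}(\eps_i^*T\eps_i)=\eps^*\Phi^{i-1}(T)\eps$.

Suppose that $\kappa=0$. Put $b_0=1$ and $b_j=\eps_j\cdots\eps_1$. For $i<j$, the braid relations give $b_ib_j=b_j\rho(b_i)$. Thus
\[
\Phi(b_i^*b_j)=\Phi\bigl(\rho(b_{j-1})\,\eps\,\rho(b_i)^*\bigr)=\kappa\,b_{j-1}b_i^*=0 .
\]
If braids $\beta$ on $k-1$ strands are orthonormal for $\tau_{k-1}$, it follows that the braids $b_j\rho(\beta)$, $0\le j<k$, are orthonormal for $\tau_k$. We obtain $k!$ orthonormal braids. Their products with $p_k$ are linearly independent in $p_k\End(\rho^k)p_k$. Hence $k!\le m^{2k}$ for all $k$, which is impossible.

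{\it 2.} Let $\rho$ be localized in $\Lambda_I$, and let $J$ be allowed with $I\subset\inte J$. Take a unitary $u\in(\rho,\rho')$, where the arc of $\rho'$ follows $J$. Naturality gives $\rho(u)=u\eps$, so $\Phi(u)=\bar\kappa u$. For $x\in\M_{\Lambda_J}$ we have $xu=u\rho(x)$. The Schwarz inequality now gives
\begin{equation}\label{eq:PP}
\Phi(xx^*)\ge\Phi(xu)\Phi(xu)^*=|\kappa|^2uxx^*u^* .
\end{equation}
Since $J$ can be enlarged, $\|\Phi(xx^*)\|\ge|\kappa|^2\|x\|^2$ on all of $\cB$. So $\Phi$ is faithful.

{\it 3.} We construct $R$. Let $(\hat\pi,\hat\Omega)$ be the GNS representation of $\omega\circ\Phi$ on $\cB$. Let $z$ project onto the largest subspace on which $\M_{\Lambda_J}$ acts normally. It commutes with $\hat\pi(\M_{\Lambda_J})$ and $\hat\pi(\A_{\Lambda_J^c})$, hence with $\hat\pi(\A)$ and $\hat\pi(\rho(\A))$. By \eqref{eq:PP}, $\omega\circ\Phi$ dominates a nonzero normal functional on $\M_{\Lambda_J}$, so $z\hat\Omega\ne0$.

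The functional of $z\hat\Omega$ is normal on $\Lambda_J$. On $\A_{\Lambda_I^c}$ it is dominated by $\omega\circ\Phi=\omega$. By Lemma~\ref{lem:adm}(i), the representation $\sigma$ of $\A$ generated by $z\hat\Omega$ is admissible. Its normal extension to $\M_{\Lambda_J}$ is the restriction of $\hat\pi$. Since $\omega\circ\Phi\circ\rho=\omega$, the formula $x\Omega\mapsto\hat\pi(\rho(x))z\hat\Omega$ defines a nonzero contraction intertwining $\pi$ with $\sigma\rho$. Decomposing $\sigma$ into irreducibles yields $\bar\rho$ and an isometry $R\in(\pi,\bar\rho\rho)$. We may take $\bar\rho$ localized in $\Lambda_I$. Put $\bar R=\eps(\bar\rho,\rho)R$.

{\it 4.} Let $N=\M_{\Lambda_I^c}'$. The set $\{x\in N:\rho(x)\bar R=0\}$ is a $\sigma$-weakly closed left ideal $Nq$, with a projection $q\ne1$. For $y\in\A_{\Lambda_I}$ we have $\rho(x\bar\rho(y))\bar R=\rho(x)\bar Ry$. So the ideal is invariant under right multiplication by $\bar\rho(y)$. Hence $q$ commutes with $\bar\rho(\A_{\Lambda_I})$. It also commutes with $\A_{\Lambda_I^c}$, and therefore $q=0$.

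Taking $x=R^*$ shows that the scalar $\bar R^*\rho(R)\in\End(\rho)$ is nonzero. We adjust the phase of $\bar R$ to make it positive. The second equation in \eqref{eq:conj} then follows, as in \cite[Section~6.3]{KO}, from
\[
\bigl(\bar\rho(\bar R^*)R\bigr)R=\bar\rho\bigl(\bar R^*\rho(R)\bigr)R .\qedhere
\]
\end{proof}

Objects with conjugates have finite-dimensional intertwiner spaces \cite{LR}. The finite direct sums of the $\rho_a$ therefore form a unitary braided fusion category $\mathcal C_\omega$, with dimensions $d_a=d_{\rho_a}$. Since $\tau$ is faithful, we may take $V=V_\ba^c$ in \eqref{eq:iota}, and we do so from now on.

\section{Quantitative cyclicity}\label{sec:cyc}

We show that the merged vector generates every state with the same holes. The bound on the intertwiner is independent of the scale, which lets us absorb the errors.

\begin{prop}\label{prop:cyc}
Consider Setting~\ref{set:holes}. Let $\psi$ be unit vectors in objects $\sigma$, both depending on $n$. Suppose that $\psi$ is flat outside $\bigcup_i\inte h_i$, and that $\psi\approx\xi_{a_i,i}$ on $D_i$ for each $i$. Then $\psi\simeq T\Xi_\ba$ for intertwiners $T\in(\rho_\ba,\sigma)$ with $\|T\|\le d_{a_1}\cdots d_{a_k}$.
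\end{prop}

\begin{proof}
It is equivalent to find $T\in(\rho_{a_1,1}\cdots\rho_{a_k,k},\sigma)$ with this bound and $\psi\simeq T\Omega$. For $k=0$, Lemma~\ref{lem:out} gives $\psi\approx\omega$ on $\R^2$, and Uhlmann's theorem applies. For $k\ge1$ we cancel the first charge against its conjugate and use induction.

{\it 1.} Choose a tail $S=\Lambda_J^{r_0/2}$ containing $S_2,\dots,S_k$ in its interior, and allowed arcs $J_1,J_2$ with $J\subset\inte J_1$ and $J_1\subset\inte J_2$. We arrange that $J_2$ follows the arc of $S_1^+$. Put $N=\M_{S^c}'$. We may assume that $\sigma$ is localized in $S$.

Write $\alpha=\rho_{a_1,1}$ and $d=d_{a_1}$. Choose a unitary $t\in(\alpha,\beta)$ with $\beta$ localized in $S$. The state of $t\Omega$ in $\beta$ is $\xi_{a_1,1}$. Apply Lemma~\ref{lem:out} to $D_1$ and the closure of $S^c$. It gives $\psi\approx\xi_{a_1,1}$ on $S^c$. Both $\sigma$ and $\beta$ equal $\pi$ there, so
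\[
\psi\simeq wt\Omega\qquad\text{for unitaries }w\in N.
\]
Choose a conjugate $\bar\beta$ localized in $S$, with $R,\bar R\in N$ as in \eqref{eq:conj}. Define
\[
y=\bar\beta(w)R,\qquad\psi'=y\Omega,\qquad\sigma'=\bar\beta\sigma .
\]
Since $y$ is an isometry in $N$, the state of $\psi'$ in $\sigma'$ equals $\omega$ on $S^c$.

{\it 2.} We claim that $\psi'\approx\psi$ on $\Lambda_{J_1}$. Let $x\in\A_{\Lambda_{J_1}}$ be a contraction, and put $e=w^*\sigma(x)w\in\M_{\Lambda_{J_2}}$. Choose a unitary $s\in(\bar\beta,\bar\alpha)$ with $\bar\alpha$ localized in $S_1$, and put $v=sR\in(\pi,\bar\alpha\beta)$. As $\bar\alpha(e)=e$,
\[
\langle\psi',\sigma'(x)\psi'\rangle=\omega(R^*\bar\beta(e)R)=\langle v\Omega,ev\Omega\rangle .
\]
On $\A_{S_1^c}$ we have $\bar\alpha\beta=\beta\bar\alpha=\beta$. Thus $v\Omega$ and $t\Omega$, regarded as vectors in $\beta$, both give $\omega$ on $S_1^c$. Lemma~\ref{lem:move} gives $v\Omega\simeq\beta(z)t\Omega=zt\Omega$ with unitaries $z\in\A_{S_1^+}$. These commute with $e$. Hence, uniformly in $x$,
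\[
\langle v\Omega,ev\Omega\rangle=\langle t\Omega,et\Omega\rangle+o(1)=\langle\psi,\sigma(x)\psi\rangle+o(1).
\]

{\it 3.} By steps 1 and 2, $\psi'$ satisfies the hypotheses for the holes $2,\dots,k$. By induction, $\psi'\simeq T'\Omega$ with $T'\in(\rho_{a_2,2}\cdots\rho_{a_k,k},\sigma')$ and $\|T'\|\le d_{a_2}\cdots d_{a_k}$. The object $\alpha$ fixes $T'$ and $y$, since they lie in $N$. Therefore $T=d\bar R^*tT'$ belongs to $(\rho_{a_1,1}\cdots\rho_{a_k,k},\sigma)$, and
\[
T\Omega\simeq d\bar R^*ty\Omega=d\bar R^*\beta\bar\beta(w)\beta(R)t\Omega
=dw\bar R^*\beta(R)t\Omega=wt\Omega\simeq\psi .\qedhere
\]
\end{proof}

\section{Fusion and braiding}\label{sec:fusion}

Let $\cD_k$ be the set of density matrices in $\bigoplus_{\ba,c}B(V_\ba^c)$, where $\ba\in\Irr^k$ and $c\in\Irr$. In particular, $\cD_1$ is the simplex with vertex set $\Irr$. Let $d_{\mathrm H}$ denote the Hausdorff distance for the trace norm. We can now state the main theorem.

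\begin{thm}\label{thm:main}
Let $\omega$ be a pure state satisfying Condition R, and let $Y$ be a bounded connected surface with $k$ holes. There are completely positive trace-preserving maps $\iota_L$ from $\cD_k$ to the states on $\A_{LY}$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\iota_L(\mu)-\iota_L(\mu')\|\to\|\mu-\mu'\|_1$ as $L\to\infty$, uniformly in $\mu,\mu'\in\cD_k$.
\item $\displaystyle\lim_{\delta\downarrow0}\ \limsup_{L\to\infty}\ d_{\mathrm H}\bigl(\Sigma_L^\delta(Y),\iota_L(\cD_k)\bigr)=0$.
\item If $Y$ is an annulus surrounding the origin, one can take $\iota_L(a)=\varphi_a|_{\A_{LY}}$, for any fixed normal states $\varphi_a$ of the irreducible sectors $\rho_a$.
\end{enumerate}
In Setting~\ref{set:holes}, $\iota_L$ is given on each block by \eqref{eq:iota}.
\end{thm}

Only surjectivity remains to be shown. We measure the charge in each hole, replace the contents of the hole by a standard state, and apply Proposition~\ref{prop:cyc}.

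\begin{lem}\label{lem:onto}
Consider Setting~\ref{set:holes}. If a sequence $\varphi$ of admissible states is flat on $\overline Z$, then $\varphi\approx\iota(\mu)$ on $Z$ for some $\mu\in\cD_k$ depending on $n$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:iso}, we may assume that $\varphi$ is flat outside $\bigcup_i\inte h_i$. Choose $h_i\prec P_i\prec Q_i\prec D_i$. By Theorem~\ref{thm:sectors}(iii), there is a measurement on $P_i\setminus\inte h_i$ whose outcome in the state $\xi_{a,i}$ is $a$ with probability tending to one.

By Lemma~\ref{lem:in}(iii), the pure state $\xi_{a,i}$ is asymptotically a product between $P_i$ and $Q_i^c$. By Uhlmann's theorem, an isometry on $Q_i\setminus P_i$ asymptotically splits it into a purification of $P_i$ and a purification of $Q_i^c$. Apply this isometry, replace the first purification by a fresh copy, and undo the isometry. This is a channel from $Q_i\setminus P_i$ to $Q_i$ that asymptotically restores $\xi_{a,i}$.

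At every hole, perform the measurement and then apply the channel belonging to its outcome. The resulting state $\sum_\ba q_\ba\varphi^\ba$ equals $\varphi$ on $Z$. Here $\ba$ is the list of outcomes, and each $\varphi^\ba$ is admissible. It suffices to prove the lemma along subsequences on which all $q_\ba$ converge. We discard the outcomes whose probability tends to zero.

By Lemma~\ref{lem:cond}, each remaining $\varphi^\ba$ is flat outside $\bigcup_iQ_i$. Moreover, $\varphi^\ba\approx\xi_{a_i,i}$ on $D_i$. To see this, perform the operation at hole $i$ last. Its input, conditioned on the other outcomes, is flat on $D_i\setminus\inte h_i$. By Theorem~\ref{thm:sectors}(iii), the input is asymptotically a mixture of the $\xi_{a,i}$ on that annulus. The outcome and the output on $D_i$ depend only on this marginal, which proves the claim.

Proposition~\ref{prop:cyc} now applies to the GNS vector $\psi$ of $\varphi^\ba$ and gives $\psi\simeq T\Xi_\ba$. Decompose the GNS representation into irreducibles. Then $T$ has components $T_j\in V_\ba^{c_j}$, and the functional of $T\Xi_\ba$ is given by \eqref{eq:iota} applied to $\sum_j|T_j\rangle\langle T_j|$. The trace of this positive element tends to one. Normalize it and sum over $\ba$.
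\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the dilations $f_L(x)=Lx$. We first note that (ii) follows from two statements: every sequence $\iota(\mu)$ is flat on $Y$, and every sequence flat on $Y$ is $\approx\iota(\mu)$ on $Y$ for some $\mu$.

Indeed, by Corollary~\ref{cor:iso}, a sequence flat on $Y$ agrees asymptotically on $Y$ with one that is flat on $Y^{+2\eta}$. Finitely many balls $\{y\}^{+2\eta}$, $y\in Y$, suffice to contain every ball $\{y'\}^{+\eta}$, $y'\in Y$. So the marginals of the second sequence eventually lie in $\Sigma_L^\delta(Y)$, for each $\delta>0$. Conversely, elements of $\Sigma_{L_n}^{\delta_n}(Y)$ with $\delta_n\to0$ and $L_n\to\infty$ come from a sequence flat on $Y$.

Both statements, as well as (i), are preserved by transport. We may thus work in Setting~\ref{set:holes}. The first statement is in Lemma~\ref{lem:code}. The second follows from Lemma~\ref{lem:push} with $D=B(r)$, and Lemma~\ref{lem:onto}.

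Lemma~\ref{lem:code} also gives (i) within each block. Blocks with different $a_i$ are asymptotically orthogonal on a collar of $D_i$, by Lemma~\ref{lem:code} and Theorem~\ref{thm:sectors}(iii). Blocks with different $c$ give disjoint states, so they are asymptotically orthogonal on $Y$ by Lemma~\ref{lem:out}. Hence a measurement on $Y$ identifies the block with vanishing error. This proves (i).

Finally, (iii) is Theorem~\ref{thm:sectors}(iii) with $\xi_a=\varphi_a$.
\end{proof}

Next we exchange two holes. Starting from Setting~\ref{set:holes}, form a second configuration by moving $S_i$, $h_i$, and $D_i$ to an arc that directly follows $I_{i+1}$ in the list. Keep the choices at the other holes. Let $\ba'$ be $\ba$ with $a_i$ and $a_{i+1}$ exchanged, and let $\Xi_{\ba'}'$ be the new merged vector. Let $Q$ be a bounded disk that contains the old and the new $D_i$ in its interior and misses every $S_j$ with $j\ne i$.

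\begin{prop}\label{prop:braid}
Put $e=1\otimes\eps(\rho_{a_{i+1}},\rho_{a_i})\otimes1\in(\rho_{\ba'},\rho_\ba)$. For $T\in V_\ba^c$, the functionals of $T\Xi_\ba$ and $Te\,\Xi_{\ba'}'$ agree asymptotically outside $Q$. Thus transport of the $i$-th hole through $Q$ acts on the fusion spaces by $T\mapsto Te$.
\end{prop}

\begin{proof}
Let $U=u_{a_1,1}\otimes\dots\otimes u_{a_k,k}$, and write the unitary at the new hole as $u_{a_i,i}w$. The objects $\rho_{a_j,j}$ with $j<i$ fix $w$. Naturality of the braiding therefore gives $e\,\Xi_{\ba'}'=Uw\Omega$. In the representation $\rho_{a_i,i}$, both $\Omega$ and $w\Omega$ are flat outside $\inte Q$. By Lemma~\ref{lem:in}(ii), $w\Omega\simeq\rho_{a_i,i}(z)\Omega$ with unitaries $z\in\A_Q$. The other $\rho_{a_j,j}$ fix $z$. Hence $Te\,\Xi_{\ba'}'\simeq\rho_c(z)T\Xi_\ba$.
\end{proof}

\begin{rem}
Under the exact axioms, the tolerance can be removed. The parent Hamiltonian of \cite{KLRS} has commuting terms. Projecting a flat sequence onto its ground spaces on finitely many disks covering $Y$ changes the sequence by $o(1)$. The marginals then lie in the exact information convex set \cite[Section~1]{KO}. The exact sets of the annuli and two-hole disks in \cite{KO} thus have the same limits, and we recover the equality of anyon types and fusion multiplicities proved there. Our $V_{ab}^c$ consists of the adjoints of the intertwiners used in \cite{KO}, which accounts for the antiunitary in their identification.
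\end{rem}

\section{Modularity}\label{sec:modular}

Lemma~\ref{lem:onto} also shows that every nontrivial charge is detected by braiding. The argument is modeled on the two-interval analysis of conformal nets \cite{KLM}.

\begin{thm}\label{thm:modular}
Under Condition R, $\mathcal C_\omega$ is a unitary modular tensor category.
\end{thm}

\begin{proof}
A unitary braided fusion category is modular if its unit is the only simple object with trivial monodromy with all objects \cite{Muger}. Let $\rho$ be such an object. Use dilations and four tails $S_j=\Lambda_{I_j}^1$, with disjoint allowed arcs $I_1<\dots<I_4$. Let $\alpha,\beta$ be equivalent to $\rho$ and localized in $S_2,S_4$, and let $t\in(\alpha,\beta)$ be unitary.

{\it 1.} The state of $t\Omega$ in $\pi$ equals $\omega$ outside $S_2\cup S_4$. After stretching as in Lemma~\ref{lem:move}, it is flat outside bounded parts of these tails. Enclose these parts in one disk that passes through the origin and misses $S_1^+\cup S_3^+$. By Lemma~\ref{lem:in}(ii), $t\Omega\simeq z\Omega$ for local unitaries $z$ supported outside $S_1^+\cup S_3^+$. We fix $z$ and return to dilations.

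{\it 2.} Put $N=\M_{(S_1\cup S_3)^c}$. We claim that $\omega(w^*z^*tw)\to1$ for every sequence of unitaries $w\in N'$. After stretching, $w\Omega$ is flat outside bounded parts of $S_1$ and $S_3$. Apply Lemma~\ref{lem:onto} with the tails $S_1^+,S_3^+$ and with holes containing these parts. Since $w\Omega$ is $\pi$-normal, the blocks with $c\ne1$ have vanishing weight. On $\M_Z$, the state of $w\Omega$ is thus asymptotically a sum of boundedly many functionals of vectors $T\Omega$. Here the $T\in(\gamma\gamma',\pi)$ are uniformly bounded, and $\gamma,\gamma'$ are localized in $S_1^+,S_3^+$.

We have $\eps(\alpha,\gamma')=1$ and $\eps(\gamma',\beta)=1$. Trivial monodromy gives $\eps(\beta,\gamma')=1$, and then naturality gives $\gamma'(t)=t$. Also $\gamma(t)=t$. So $T$ commutes with both $t$ and $z$, and $z^*tT\Omega\simeq T\Omega$. Since $z^*t\in\M_Z$, the claim follows.

{\it 3.} By step 2, we can fix $n$ such that $\operatorname{Re}\omega(z^*w^*tw)\ge1/2$ for all unitaries $w\in N'$. The algebra $N'$ is injective, so it has Schwartz's property P \cite{Connes}. That is, the weakly closed convex hull of the $w^*tw$ contains an element $t_0\in N$. It is nonzero. For $x\in\A_{(S_1\cup S_3)^c}$, both $\alpha(x)$ and $\beta(x)$ lie in $N$, so $t_0\alpha(x)=\beta(x)t_0$. For $x\in\A_{S_1\cup S_3}$ the same holds because $t_0\in N$.

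Split $(S_1\cup S_3)^c$ into $X_2\supset S_2^+$ and $X_4\supset S_4^+$, each equal up to a bounded set to a tail, with disjoint arcs. By Lemma~\ref{lem:in}(iii) and stretching, $\omega$ is asymptotically a product state on these two tails. Hence the factor representations $\pi|_{\A_{X_2\cup X_4}}$ and $\pi|_{\A_{X_2}}\otimes\pi|_{\A_{X_4}}$ are quasi-equivalent, and $N=\M_{X_2}\mathbin{\overline\otimes}\M_{X_4}$. Some normal slice $t_1\in\M_{X_2}$ of $t_0$ is nonzero. It satisfies $t_1\alpha(x)=xt_1$ for $x\in\A_{X_2}$, and also for $x\in\A_{X_2^c}$. Thus $\rho$ is equivalent to $\pi$.
\end{proof}

\appendix

\section{Verification of Condition R}\label{app:scope}

\begin{proof}[Proof of Theorem~\ref{thm:scope}]
Fix a cut disk, a number $\eta>0$, and a frame $f$ of large scale $L$.

(i) Choose $r$ so that $B(r-1)$ contains $H'^{+\eta}$ and $(\partial H)^{+\eta}$. Fix a large $N$ for which $\Delta_N$ is summable. Merge the rings within radius $L/N$ into one central cell, and let $j_0$ be the first remaining ring. Merge the rings outside $f(B(r))$ into one exterior cell. This gives a finite trivalent tiling of the sphere. By \eqref{eq:expand}, the preimages under $f$ of its bounded cells have diameter $O(r/N)$, uniformly in $f$. The vector $\Omega$ has finite Schmidt rank across the boundary of the exterior cell, so we may treat that cell as finite-dimensional.

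The A1 violations of the cells of this tiling add up to at most
\[
\Delta=(N+2)\sum_{j\ge j_0}\Delta_N(j).
\]
Indeed, enlarging a neighbor decreases conditional entropies. By purity, the violation at the exterior cell equals the violation at the disk enclosed by its neighbors.

Enlarge $H$ slightly, and approximate its boundary and crosscut by simple edge paths of the pulled-back tiling. For large $N$, this divides the sphere into three disks $G,C_1,H_1$ made of cells, such that $G$ is at positive distance from $H$, $C_1\subset C^{+\eta/2}$, and $H_1\subset H'^{+\eta/2}$. Let $B$ consist of the cells of $G$ adjacent to $C_1$, and put $A=G\setminus B$. For large $L$, the sites of $B$ lie in $f(C^{+\eta}\setminus H)$.

The cells $c_1,c_2,\dots$ of $C_1$ can be added to $G$ in such an order that the neighbors of $c_i$ already present form a nonempty proper interval $B_i$. This is \cite[Lemma~A.1]{KO}, whose proof applies to our trivalent tiling. Let $D_i$ consist of the other neighbors, and put $Z_i=Bc_1\cdots c_{i-1}$. Strong subadditivity and weak monotonicity give
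\[
I(A:C_1|B)=\sum_i\bigl[S(c_i|Z_i)-S(c_i|Z_iA)\bigr]\le\sum_i\bigl[S(c_i|B_i)+S(c_i|D_i)\bigr]\le\Delta .
\]
By the Fawzi--Renner theorem \cite{FR}, a channel from $B$ to $BC_1$ recovers $\omega|_{ABC_1}$ from $\omega|_{AB}$ with norm error $O(\sqrt\Delta)$. Reset the other sites of $f(H\cap C^{+\eta})$ to a fixed state. Since $j_0\to\infty$ as $L\to\infty$, Condition R follows.

Suppose now that the exact axioms hold. Far from the origin, move the edges of the cells by a bounded distance onto edge paths of the hexagonal tiling, preserving their incidences. The configurations defining $\Delta_N(j)$ are then of A1 type. By the extension of the axioms (\cite[Proposition~3.3]{SKK}, \cite[Section~1.1]{KO}), $\Delta_N(j)=0$ for large $j$.

(ii) We omit $f$ from the notation. The GNS representation of $\omega\circ\alpha$ is $\pi\circ\alpha$, with local algebras $\widetilde\M_X=\alpha(\A_X)''$. Let $X,Y$ be at positive distance, with one of them bounded. By \eqref{eq:expand}, sites $p\in f(X)$ and $q\in f(Y)$ satisfy $|p-q|\ge c(L+|p|+|q|)$, with $c>0$ independent of $f$. So contractions in $\widetilde\M_X$ and $\M_Y$ commute up to $\gamma=O(L^{4-\nu})$.

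If both algebras are type I factors, averaging over unitaries shows that each is contained, up to $\gamma$, in the commutant of the other. We use Christensen's theorem \cite{Christensen}, as was done for Lieb--Robinson bounds in \cite{RWW}. It states that an injective von Neumann algebra contained in another up to $\gamma<1/100$ can be conjugated into it by a unitary within $O(\gamma)$ of $1$.

Choose a cut disk $(H_1,C_1,H_1')$ and $\zeta>0$ with
\[
H^{+\zeta}\subset H_1,\qquad C_1^{+2\zeta}\subset C^{+\eta},\qquad H_1'^{+2\zeta}\subset H'^{+\eta}.
\]
Let $\Gamma$ be the channel of Condition R for $\omega$, this cut disk, and the margin $\zeta$. Let $\mathcal E$ reset the factors $\widetilde\M_{H\cap C^{+\eta}}$ and $\widetilde\M_{H\setminus C^{+\eta}}$ to fixed normal states. By the preceding paragraph, $\mathcal E$ is within $o(1)$ of a channel supported in $H_1$. The output of $\Gamma$ outside $H_1'^{+\zeta}$ does not depend on $H_1$. Hence $\Gamma\mathcal E\omega-\omega$ is $o(1)$ on $\M_{(H_1'^{+\zeta})^c}$, and therefore on $\widetilde\M_{(H'^{+\eta})^c}$.

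Likewise, $\Gamma$ is within $o(1)$ of a channel $\widetilde\Gamma$ acting on $\widetilde\M_{C^{+\eta}}$. The reset of $H\setminus C^{+\eta}\subset H'$ commutes with $\widetilde\Gamma$ and does not affect the region tested. So the reset of $H\cap C^{+\eta}$, followed by $\widetilde\Gamma$, is the required channel for $\omega\circ\alpha$.

(iii) Prepare the marginal of $\omega'$ on $f(C^{+\eta}\setminus H)$, apply the channel for the stack, and discard the second layer.
\end{proof}

\section{Failure at the critical exponent}\label{app:counter}

\begin{thm}\label{thm:counter}
There is a pure state $\omega$ with $\Delta_N(j)=O(1/j)$ for every $N$ and with the following property. For $Y=\{1/2\le|x|\le2\}$, there are $\delta_k\to0$ and $\psi_k\in\Sigma_{2^k}^{\delta_k}(Y)$ such that
\[
\bigl\|\psi_k-\varphi|_{\A_{2^kY}}\bigr\|\to2
\]
for every state $\varphi$ whose GNS representation satisfies the superselection criterion.
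\end{thm}

Thus the annuli carry a charge that belongs to no DHR sector.

\begin{proof}
Let $\omega_0$ be the toric code ground state \cite{Kitaev2003}, with qubits grouped into faces so that the exact axioms hold. For large $k$, choose a lattice loop within a bounded distance of the circle of radius $2^k$. Split it into an upper and a lower half, with Pauli-$Z$ strings $P_k$ and $P_k'$. Put $W_k=P_kP_k'$, and let $G_k$ be the star operator at one common endpoint. Let $\omega$ be obtained from $\omega_0$ by applying all the disjointly supported unitaries
\[
U_k=e^{i\theta_kP_k},\qquad\theta_k^2=\frac1{k\log k}.
\]

{\it 1.} We estimate the entropies. Let $X$ be a region occurring in $\Delta_N(j)$. Only a bounded number $M$ of loops meet both $X$ and $X^c$, and they have $k=j/N+O(1)$. The other loops do not affect $S(X)$. Let $\theta$ be the largest of the $M$ angles.

Regard the vector of $\omega_0$ as an operator between the two tensor factors. It has some finite rank $m$, and all its nonzero singular values equal $m^{-1/2}$. Each $P_k$ is a product unitary. So the $M$ unitaries change this operator by $O(\theta m^{-1/2})$ in operator norm, and the new rank is at most $2^Mm$.

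Write the new eigenvalues of the marginal as $x_i/m$. Then $m$ of the $x_i$ are $1+O(\theta)$, the others are $O(\theta^2)$, and $\sum_ix_i=m$. Using $x\log x=x-1+O(\theta^2)$ for the first group, we find that the entropy changes by
\[
-\frac1m\sum_ix_i\log x_i=O\bigl(\theta^2\log(1/\theta)\bigr)=O(1/j).
\]
With the cells chosen as in Appendix~\ref{app:scope}, $\Delta_N(j)$ vanishes for $\omega_0$ and large $j$. Hence it is $O(1/j)$ for $\omega$.

{\it 2.} We construct $\psi_k$. Take the toric code state with a single flux near the origin, apply all the $U_l$, and restrict to $2^kY$. Only boundedly many $U_l$ meet $2^kY^{+\eta}$, and they tend to $1$ in norm. Hence $\psi_k\in\Sigma_{2^k}^{\delta_k}(Y)$ with $\delta_k\to0$. All the $U_l$ commute with $W_k$, so $\psi_k(W_k)=-1$.

{\it 3.} It remains to show that $\varphi(W_k)\to1$. By \eqref{eq:tail}, $\varphi$ and $\omega$ agree asymptotically on the tails of every cone. All plaquette operators equal $1$ in $\omega$. Covering the plane by three overlapping cones, we see that $\varphi$-almost surely only finitely many plaquettes are violated. Since $W_kW_{k+1}$ is the product of the plaquettes between two loops, the sequence $W_k$ is almost surely eventually constant.

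Consider the commuting $\pm1$-valued observables $y_k=iG_kP_k$ and $y_k'=iG_kP_k'=y_kW_k$. Under $\omega$, the $y_k$ are independent with means $-s_k$, where $s_k=\sin2\theta_k$, and $y_k'=y_k$ almost surely. Since $\sum_ks_k^2=\infty$, Kolmogorov's strong law gives
\[
\sum_{k\le n}s_ky_k\Big/\sum_{k\le n}s_k^2\longrightarrow-1
\]
almost surely, and the same for $y_k'$. These are tail events. All the $y_k$ lie in one cone, and all the $y_k'$ lie in another. Hence both events also have probability one under $\varphi$. They cannot both occur if $y_k'=-y_k$ for all large $k$. Therefore $W_k=1$ eventually, $\varphi$-almost surely.
\end{proof}

\end{document}
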